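\documentclass[english]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1, #2\rangle}

\begin{document}

\title{Global solutions to the reflected chemical Langevin reaction-diffusion system in any space dimension}
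\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the four-species quadratic reaction-diffusion system, reflected at zero and driven by a noise that need not vanish when a concentration does. We construct global solutions in every space dimension, for every strength of the noise and for merely continuous coefficients, with an optimal log-normal tail bound on the supremum. This covers the square-root coefficients of the chemical Langevin equation. For these, we prove pathwise uniqueness as long as the total reaction rate stays positive, and we show that it does so forever if the ratios of the diffusion coefficients are below an explicit constant. The theorem of Leocata and Vovelle \cite{LV24}, which requires dimension at most two, small noise and smooth coefficients satisfying a cancellation condition, is a special case.
\end{abstract}

\tableofcontents

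\section{Introduction}

\subsection{Reflected quadratic stochastic reaction-diffusion system}

Four chemical species diffuse in the torus $\T^d=\R^d/\Z^d$, $d\geq1$, and take part in the reaction
\begin{equation}\label{chemical}
A_1+A_3\rightleftharpoons A_2+A_4.
\end{equation}
Their concentrations $a=(a_i)_{1\le i\le4}$ are governed by the system
\begin{equation}\label{SS}
\begin{gathered}
da_i-\kappa_i\Delta a_i\,dt=f_i(a)\,dt+\sigma_i^\alpha(a)\,dB_\alpha(t)+d\eta_i,\qquad a_i(0)=a_{i0},\\
a_i\geq0,\qquad\eta_i\geq0,\qquad a_i\eta_i=0,
\end{gathered}
\end{equation}
where the $\kappa_i$ are positive constants and
\begin{equation}
f_i(a)=(-1)^i(a_1a_3-a_2a_4).
\end{equation}
Here $B=(B_\alpha)_{1\le\alpha\le d_W}$ is a finite-dimensional Wiener process on a stochastic basis $(\Omega,\F,(\F_t),\PP)$ satisfying the usual conditions, and repeated indices $\alpha$ are summed. The measures $\eta_i$ are unknowns, whose role is to keep the concentrations non-negative.

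The diffusion-approximation of \eqref{chemical} gives the \emph{chemical Langevin} coefficients
\begin{equation}\label{CLE}
d_W=2,\qquad\sigma_i^1(a)=(-1)^i\sqrt{\nu a_1a_3},\qquad\sigma_i^2(a)=(-1)^i\sqrt{\nu a_2a_4},
\end{equation}
with $\nu>0$. Leocata and Vovelle \cite{LV24} derive \eqref{CLE}, but their theorem does not apply to it. They need smooth coefficients that satisfy the cancellation condition
\begin{equation}\label{cancel}
\sigma_i^\alpha(a)=0\quad\text{whenever }a_i=0.
\end{equation}
We drop both requirements. With the notation $s^*=1+s$, our only standing assumption is that $\sigma$ is continuous on $\R_+^4$ and that, for some $\nu>0$,
\begin{equation}\label{growth}
|\sigma_i(a)|^2:=\sum_\alpha|\sigma_i^\alpha(a)|^2\leq\nu(a_1^*a_3^*+a_2^*a_4^*),\qquad i=1,\dots,4.
\end{equation}
We write $\kappa_-=\min_i\kappa_i$, $\kappa_+=\max_i\kappa_i$ and $Q_T=[0,T]\times\T^d$.

\subsection{Notion of solution}

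\begin{definition}[Solution]\label{def:sol}
Let $a_0\in C(\T^d;\R_+^4)$. A (global-in-time) solution to \eqref{SS} consists of an adapted process $a$ with paths in $C(\R_+\times\T^d;\R_+^4)$ and of non-negative random Radon measures $\eta_i$ on $\R_+\times\T^d$, such that $a(0)=a_0$, $a_i\eta_i=0$ and, for every $\varphi\in C^\infty(\T^d)$, a.s., for all $t\ge0$,
\begin{multline*}
\dual{a_i(t)}{\varphi}=\dual{a_{i0}}{\varphi}+\int_0^t\big(\dual{a_i}{\kappa_i\Delta\varphi}+\dual{f_i(a)}{\varphi}\big)dr\\
+\int_0^t\dual{\sigma_i^\alpha(a)}{\varphi}dB_\alpha+\int_{[0,t]\times\T^d}\varphi\,d\eta_i.
\end{multline*}
We speak of a \emph{martingale solution} when the stochastic basis and $B$ are part of the unknown.
\end{definition}

The process $a$ determines $\eta$, so we often call $a$ itself the solution. By \emph{truncated non-linearities} we mean $(\chi^2f,\chi\sigma)$ in place of $(f,\sigma)$, where $\chi\colon\R_+^4\to[0,1]$ is continuous.

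\paragraph{Notations.} Let $P_t=e^{t\Delta}$ and let $\hk_t$ be its kernel. Since $\hk_t$ is a periodized Gaussian,
\begin{equation}\label{kernel}
\hk_s\leq(t/s)^{d/2}\,\hk_t,\qquad0<s\leq t.
\end{equation}
We denote by $|x-x'|$ the distance in $\T^d$, and by $[u]_\gamma$ the $\gamma$-H\"older semi-norm on $Q_T$ for the distance $|t-t'|^{1/2}+|x-x'|$. Given a diffusion coefficient $\kappa$, which is $\kappa_i$ for a function carrying the index $i$, we set
\begin{equation}\label{incr}
u^{[s]}(t)=u(t)-P_{\kappa(t-s)}u(s),\quad t\ge s,\qquad\text{so that}\quad|u^{[s]}(t)|\leq C[u]_\gamma(t-s)^{\gamma/2}.
\end{equation}

\paragraph{Mild form.} Let $\K_i$ be the solution map of the deterministic obstacle problem for $\partial_t-\kappa_i\Delta$ (Lemma~\ref{lem:obstacle}). Subtracting the solution of the linear equation, we see that $a$ solves \eqref{SS} if and only if
\begin{equation}\label{mild}
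\begin{gathered}
a_i=v_i+y_i,\qquad y_i=\K_iv_i,\\
v_i(t)=P_{\kappa_it}a_{i0}+\int_0^tP_{\kappa_i(t-r)}f_i(a(r))\,dr+\int_0^tP_{\kappa_i(t-r)}\sigma_i^\alpha(a(r))\,dB_\alpha(r).
\end{gathered}
\end{equation}

\subsection{Main results}

In the two theorems below, the dimension $d\geq1$ and the strength $\nu>0$ of the noise are arbitrary.

\begin{theorem}[Global solutions]\label{th:global}
Let $\sigma$ be continuous and satisfy \eqref{growth}, and let $a_0\in C(\T^d;\R_+^4)$.
\begin{enumerate}
\item The system \eqref{SS} has a martingale solution. Every solution satisfies
\begin{equation}\label{tail}
\PP\big(\|a\|_{L^\infty(Q_T)}>M\big)\leq C\exp\big(-c(\ln M)^2\big),\qquad M\geq1,
\end{equation}
where $c,C>0$ depend only on $d$, $\kappa_\pm$, $\nu$, $T$ and a bound on $\|a_0\|_\infty$. In particular, $\|a\|_{L^\infty(Q_T)}$ has moments of all orders.
\item If $\sigma$ is locally Lipschitz, there is a unique solution on any given stochastic basis.
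\item If \eqref{cancel} holds, the martingale solution can be chosen with $\eta=0$. If moreover $\sigma$ and $a_0$ are smooth, the unique solution is a global-in-time regular solution in the sense of \cite{LV24}.
\end{enumerate}
\end{theorem}

For the coefficients \eqref{CLE}, uniqueness is governed by the total reaction rate and by its first vanishing time:
\begin{equation}
R(a)=a_1a_3+a_2a_4,\qquad\zeta=\inf\Big\{t\geq0;\ \min_{x\in\T^d}R(a(t,x))=0\Big\}.
\end{equation}

\begin{theorem}[Chemical Langevin system]\label{th:CLE}
Let $\sigma$ be given by \eqref{CLE}. Let $a_0\ge0$ be H\"older continuous, with $R(a_0)>0$ on $\T^d$.
\begin{enumerate}
\item Two solutions defined on the same basis, with the same $B$, coincide on $[0,\zeta)$.
\item Assume that
\begin{equation}\label{ratio}
\frac{\kappa_i}{\kappa_j}<\Lambda_d:=\frac{\sqrt{d+2}+\sqrt2}{\sqrt{d+2}-\sqrt2}\qquad\text{whenever $i-j$ is odd}.
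\end{equation}
Then $\zeta=+\infty$ a.s., and \eqref{SS} has a unique global solution on any given stochastic basis.
\item Without \eqref{ratio}, we still have $\PP(\zeta\leq T)\leq Ce^{-c/\nu}$, with $c,C>0$ independent of $\nu$.
\end{enumerate}
\end{theorem}

The first values are $\Lambda_1\approx9.90$, $\Lambda_2\approx5.83$ and $\Lambda_3\approx4.44$. When \eqref{ratio} fails, global solutions exist by Theorem~\ref{th:global}, but we do not know whether $\zeta$ can be finite, nor whether uniqueness would persist after $\zeta$. On the other hand, the tail \eqref{tail} cannot be improved and the hypothesis $R(a_0)>0$ cannot be removed.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $d$, $\nu$ and the $\kappa_i$ be arbitrary.
\begin{enumerate}
\item There is a smooth $\sigma$ satisfying \eqref{cancel} and \eqref{growth} such that, for $a_0=(1,1,1,1)$, the reverse of \eqref{tail} holds with other positive constants.
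\item For the coefficients \eqref{CLE} and $a_0=(0,0,1,1)$, uniqueness in law fails.
\end{enumerate}
\end{proposition}

Without noise, global regularity was proved for $d\leq2$ by Goudon and Vasseur \cite{GV10}, and in any dimension by Caputo, Goudon and Vasseur \cite{CGV19}, Souplet \cite{Sou18}, and Fellner, Morgan and Tang \cite{FMT20}. A short proof for $d\leq3$ is given in \cite{BDD26}.\medskip

With noise, the closest result is \cite[Theorem~1.1]{LV24}. It assumes that $d\leq2$, that $\nu$ is small, and that $\sigma$ is smooth, with \eqref{cancel} and $|\sigma_i|^2\le\nu R$. The estimate behind it bounds the expectation of $\ln(1+\ln(1+\|a\|_{L^\infty(Q_T)}))$. Milesis and Salins \cite{MS26} work in any dimension, under \eqref{cancel} and a triangular control of mass that excludes \eqref{chemical}. Agresti, Kniely and Tang \cite{AKT26} obtain solutions that are global with high probability, for a suitably chosen transport noise. Pathwise uniqueness for systems with H\"older coefficients was proved by Kunze \cite{Kun15} for diagonal noise, and by Xiong and Xu \cite{XX26} for cyclic catalytic systems in which an inward drift dominates the noise. The latter proof, like ours, controls the time spent near zero. None of these works involves reflection. For reflected equations with Lipschitz coefficients we refer to Nualart and Pardoux \cite{NP92} and to Xu and Zhang \cite{XZ09}, whose construction we follow in the appendix.\medskip

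Our starting point is the shifted entropy of \cite{LV24}. Its derivative vanishes at zero, so the entropy inequality does not see the reflection, although the reflection creates mass. We then argue by duality, in the tradition of \cite{DFPV07}. Where \cite{LV24} solves a backward SPDE, we use one explicit deterministic function, which is a supersolution for all four heat operators. It yields a power gain over the scale-invariant bound on local averages of the entropy. In \cite{CGV19,FMT20}, a gain of this kind comes from H\"older estimates for equations with measurable coefficients.\medskip

Uniqueness for \eqref{CLE} rests on the following observation. As long as $R>0$, a concentration can be small somewhere only when $B_1$ or $B_2$ is close to a running extremum. An estimate for moving boundaries, of the type proved by Uchiyama \cite{Uch80} and Novikov \cite{Nov81}, then shows that the square roots cost only a logarithm, and an argument of Osgood type applies. To prove that $R$ stays positive, we show that a zero would have order almost two, by a bootstrap in the spirit of \cite{MPS06}. We exclude this with a self-similar subsolution of Barenblatt's equation, an equation studied in \cite{KPV91}.\medskip

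Section~\ref{subsec:modelling} comments on the model. The entropy inequality is proved in Section~\ref{sec:entropy} and the bound on local averages in Section~\ref{sec:duality}. Section~\ref{sec:Linfty} contains the proof of Theorem~\ref{th:global}, and Section~\ref{sec:CLE} those of Theorem~\ref{th:CLE} and Proposition~\ref{prop:sharp}. Auxiliary results are gathered in Appendix~\ref{sec:app}.

\subsection{Reflection and modelling of the chemical reaction}\label{subsec:modelling}

In \eqref{CLE}, the parameter $\nu$ is inversely proportional to the number of molecules, see \cite{Gil00} and \cite[Section~1.4]{LV24}. Some correction at the boundary of $\R_+^4$ is unavoidable. Indeed, the solution issued from $(1,1,1,1)$ is at first of the form $(1-X,1+X,1-X,1+X)$, with
\[
dX=-4X\,dt+\sqrt\nu\,\big((1-X)\,dB_1+(1+X)\,dB_2\big).
\]
This diffusion is non-degenerate on $[-1,1]$, so it cannot remain there. Imposing \eqref{cancel} alters the coefficients near the boundary, whereas reflection leaves the equation unchanged wherever the concentrations are positive.

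We use normal reflection, as is usual for SPDEs. Under \eqref{CLE}, the masses $\int(a_i+a_j)dx$, $i-j$ odd, are then non-decreasing rather than conserved. The constrained Langevin approximation of Leite and Williams \cite{LW19}, which has no space variable, uses an oblique reflection instead. That variant is not treated here.

\section{Entropy estimate}\label{sec:entropy}

Let $\Phi(s)=s^*\ln s^*-s^*+2$ for $s\geq0$. Then $\Phi'(s)=\ln s^*$, $\Phi''(s)=1/s^*$, $\Phi\ge1$ and
\begin{equation}\label{Phi}
s^*(1+\ln s^*)\leq C\Phi(s).
\end{equation}
We set $z_i=\Phi(a_i)$ and $z=\sum_iz_i$.

\begin{proposition}[Local entropy inequality]\label{prop:entropy}
Assume \eqref{growth} and let $a$ be a solution to \eqref{SS}, possibly with truncated non-linearities. There are continuous adapted fields $F_i$, $g_i=(g_i^\alpha)$ and a constant $C_1\geq1$, depending only on $\nu$, such that
\begin{equation}\label{source}
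\sum_iF_i\leq C_1z,\qquad F_i\leq C_1z^2,\qquad|g_i|\leq C_1z,
\end{equation}
and such that, for every deterministic non-negative $\varphi\in C^{1,2}([s,t]\times\T^d)$, a.s.,
\begin{equation}\label{entropy}
\dual{z_i}{\varphi}\Big|_s^t\leq\int_s^t\big(\dual{z_i}{\partial_r\varphi+\kappa_i\Delta\varphi}+\dual{F_i}{\varphi}\big)dr+\int_s^t\dual{g_i^\alpha}{\varphi}dB_\alpha.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
The measure $\eta_i$ is carried by $\{a_i=0\}$ and $\Phi'(0)=0$, so $\Phi'(a_i)\eta_i=0$. Lemma~\ref{lem:Ito} therefore gives \eqref{entropy} with
\[
F_i=f_i(a)\ln a_i^*+\frac{|\sigma_i(a)|^2}{2a_i^*},\qquad g_i^\alpha=\sigma_i^\alpha(a)\ln a_i^*.
\]
Truncation multiplies $F_i$ by $\chi^2$ and $g_i$ by $\chi$, so it suffices to check \eqref{source} for $\chi=1$.

Put $S=\sum_ia_i^*\ge4$, $U=a_1^*a_3^*$ and $V=a_2^*a_4^*$. By \eqref{Phi}, $S\ln S\leq Cz$. The last two bounds in \eqref{source} follow, because $|f_i|\leq S^2$ and $|\sigma_i|^2\leq\nu S^2$. The first one is essentially \cite[Lemma~2.2]{LV24}; we recall the argument. We have $|(a_1a_3-a_2a_4)-(U-V)|\leq S$ and $|\ln(U/V)|\leq2\ln S$. By symmetry we may assume $U\geq V$, and then $\sum_i1/a_i^*\leq\min(4,S/V)$. Hence
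\[
\sum_iF_i\leq-(U-V)\ln\frac UV+\nu U\min\Big(4,\frac SV\Big)+2S\ln S.
\]
If $U\leq2e^{8\nu}V$, the first term is non-positive and the second is at most $2\nu e^{8\nu}S$. Otherwise $(U-V)\ln(U/V)\geq4\nu U$, and the first term absorbs the second.
\end{proof}

\section{An estimate on local averages by duality}\label{sec:duality}

In this section and in Section~\ref{subsec:Linfty}, constants depend only on $d$, $\kappa_\pm$, $\nu$, $T$ and a bound on $\|a_0\|_\infty$. Let
\[
\theta=\frac12\Big(\frac{\kappa_-}{2\kappa_+}\Big)^{d/2}\in(0,\tfrac12).
\]

\begin{theorem}[Local averages]\label{th:average}
Under the hypotheses of Proposition~\ref{prop:entropy}, for $p\geq2$, $t\in[0,T]$ and $h\in(0,1]$,
\begin{equation}\label{average}
\E\|P_{\kappa_-h}z(t)\|_{\infty}^p\leq e^{Cp^2}h^{-d/2-(1-\theta)p}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:average}] There are three steps.

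\paragraph{Step 1. The test function.} For $s>0$, define
\[
\Gamma(s,x)=s^{-\theta}\int_{\kappa_-s}^{2\kappa_+s}\hk_\lambda(x)\,d\lambda.
\]
Since $\Delta\hk_\lambda=\partial_\lambda\hk_\lambda$, we have
\[
s^\theta(\partial_s\Gamma-\kappa_i\Delta\Gamma)=(2\kappa_+-\kappa_i)\hk_{2\kappa_+s}+(\kappa_i-\kappa_-)\hk_{\kappa_-s}-\frac\theta s\int_{\kappa_-s}^{2\kappa_+s}\hk_\lambda\,d\lambda.
\]
On the interval of integration, \eqref{kernel} gives $2\theta\,\hk_{\kappa_-s}\leq\hk_\lambda\leq(2\theta)^{-1}\hk_{2\kappa_+s}$. The last term is thus at most $\kappa_+\hk_{2\kappa_+s}$ in absolute value, and we obtain
\begin{equation}\label{Gamma}
\partial_s\Gamma\geq\kappa_i\Delta\Gamma\ \text{ for all }i,\qquad\Gamma(s)\geq2\theta\kappa_+s^{1-\theta}\hk_{\kappa_-s},\qquad\int_{\T^d}\Gamma(s)\leq2\kappa_+s^{1-\theta}.
\end{equation}

\paragraph{Step 2. Moments at a fixed point.} Fix $x$ and set $X(r)=\dual{z(r)}{\Gamma(t+h-r,x-\cdot)}$ for $r\in[0,t]$. We sum \eqref{entropy} over $i$. By \eqref{source} and \eqref{Gamma},
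\[
0<X(r)\leq Y(r):=X(0)+C_1\int_0^rX(u)\,du+\mathcal M(r),
\]
where $X(0)\leq C$ and $\mathcal M$ is a continuous local martingale with $d\langle\mathcal M\rangle\leq16C_1^2X^2dr$. Since $X\le Y$, the drift of $Y^p$ is at most $Cp^2Y^p$. Localization and Gronwall's lemma give $\E Y(t)^p\leq e^{Cp^2}$. The lower bound on $\Gamma(h)$ then yields
\begin{equation}\label{pointwise}
\E|P_{\kappa_-h}z(t)(x)|^p\leq e^{Cp^2}h^{-(1-\theta)p}.
\end{equation}

\paragraph{Step 3. Supremum in space.} By the semigroup property and Jensen's inequality,
\[
\|P_{\kappa_-h}z(t)\|_\infty^p\leq\|\hk_{\kappa_-h/2}\|_\infty\int_{\T^d}|P_{\kappa_-h/2}z(t)|^pdx.
\]
As $\|\hk_{\kappa_-h/2}\|_\infty\le Ch^{-d/2}$, \eqref{average} follows from \eqref{pointwise} applied with $h/2$.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-estimates}\label{sec:Linfty}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity}-estimate via local averages}\label{subsec:Linfty}

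\begin{theorem}[$L^\infty$-estimate]\label{th:Linfty}
Under the hypotheses of Proposition~\ref{prop:entropy}, the estimate \eqref{tail} holds, with constants independent of the truncation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:Linfty}]
Let $M\geq4\|z(0)\|_\infty$ and
\[
\tau=\inf\{t\geq0;\ \max_i\|z_i(t)\|_\infty\geq M\},\qquad h=\frac1{128C_1M}.
\]
Since $a_i\leq Cz_i$, it is enough to prove that $\PP(\tau\leq T)\leq\exp(-c(\ln M)^2)$ for large $M$.

\paragraph{Mild inequality.} On $[0,\tau]$ we have $F_i\leq16C_1M^2$ and $|g_i|\leq4C_1M$. Let
\[
N_i(t)=\int_0^t\mathbf 1_{r\leq\tau}P_{\kappa_i(t-r)}g_i^\alpha(r)\,dB_\alpha(r).
\]
We take $\varphi(r)=\hk_{\kappa_i(t-r)+\eps}(x-\cdot)$ in \eqref{entropy} and let $\eps\to0$. This gives
\begin{equation}\label{mildz}
z_i(t,x)\leq P_{\kappa_i(t-s)}z_i(s)(x)+16C_1M^2(t-s)+N_i^{[s]}(t,x)
\end{equation}
a.s. on $\{t\leq\tau\}$. By continuity, \eqref{mildz} holds a.s. for all $x$ and all $0\le s\leq t\leq\tau\wedge T$ simultaneously.

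\paragraph{Reaching the level $M$.} Suppose that $\tau\leq T$, and choose $i$, $x$ with $z_i(\tau,x)=M$. If $\tau<h$, let $s=0$. Otherwise let $s\in h\N$ satisfy $h\leq\tau-s<2h$. By \eqref{mildz} and \eqref{incr},
\[
M\leq P_{\kappa_i(\tau-s)}z_i(s)(x)+\frac M4+Ch^{1/4}[N_i]_{1/2}.
\]
The first term on the right is at most $M/4$ if $\tau<h$, and at most $\|P_{\kappa_-h}z(s)\|_\infty$ otherwise. Consequently,
\[
\PP(\tau\leq T)\leq\sum_{s\in h\N\cap[0,T]}\PP\Big(\|P_{\kappa_-h}z(s)\|_\infty\geq\frac M2\Big)+\sum_i\PP\Big(Ch^{1/4}[N_i]_{1/2}\geq\frac M4\Big).
\]

\paragraph{Conclusion.} We apply Markov's inequality, Theorem~\ref{th:average} and \eqref{Nmoment}. For all $p$ larger than a constant depending on $d$ and $\theta$,
\[
\PP(\tau\leq T)\leq e^{Cp^2}\big(M^{1+d/2-\theta p}+M^{-p/4}\big)\leq e^{C_2p^2}M^{-\theta p/4}.
\]
For large $M$ we may choose $p=\theta\ln M/(8C_2)$, which gives the bound $\exp(-\theta^2(\ln M)^2/(64C_2))$.
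\end{proof}

\subsection{Existence of global-in-time solutions}\label{subsec:existence}

\begin{proof}[Proof of Theorem~\ref{th:global}]
The estimate \eqref{tail} has just been proved.

\paragraph{Locally Lipschitz coefficients.} Let $\chi_n$ be a smooth cut-off function, equal to $1$ for $|a|\leq n$ and to $0$ for $|a|\geq2n$. By Lemma~\ref{lem:Lip}, the corresponding truncated systems have unique solutions, and those of index $n$ and $n+1$ agree up to the time $\tau_n$ at which their supremum reaches $n$. By Theorem~\ref{th:Linfty}, $\PP(\tau_n\leq T)\to0$ for each $T$. Patching these solutions gives a global one, which is unique by Lemma~\ref{lem:Lip}. Under \eqref{cancel}, the same lemma gives $\eta=0$.

If in addition $\sigma$ and $a_0$ are smooth, the truncated solutions are, by uniqueness, those of \cite[Theorem~A.1]{LV24}, which lie in $L^q(\Omega;C([0,T];W^{m,p}(\T^d)))$ for all finite $m,p,q$. This is the regularity required in \cite{LV24} of the processes stopped at $\tau_n$. The square integrability of $a$, $\nabla a$, $f(a)$ and $\sigma(a)$ follows from \eqref{tail} and the usual energy estimate. So $a$ is a global-in-time regular solution.

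\paragraph{Continuous coefficients.} Let $\sigma^n(a)$ be the mean of $\sigma$ over $a+[0,1/n]^4$. If \eqref{cancel} holds, we also multiply $\sigma^n_i$ by $\min(1,na_i)$, so that $\sigma^n$ satisfies \eqref{cancel}. In both cases $\sigma^n$ is locally Lipschitz, satisfies \eqref{growth} with $4\nu$, and tends to $\sigma$ locally uniformly. Let $a^n$ be the associated solution and let $v^n$ be as in \eqref{mild}.

By \eqref{tail}, \eqref{L1kernel} and \eqref{Nmoment}, the moments of $[v_i^n-P_{\kappa_i\cdot}a_{i0}]_{1/2}$ are bounded uniformly in $n$, for each $T$. The laws of $(v^n,B)$ are therefore tight for locally uniform convergence. By Skorokhod's theorem, copies of a subsequence converge a.s. to a limit $(v,B)$. Independence of the future increments of $B$ from the past passes to the limit, so $B$ is a Wiener process for the augmented filtration of $(v,B)$.

The maps $\K_i$ are continuous, so $a_i^n\to a_i:=v_i+\K_iv_i$ locally uniformly. The integrands in \eqref{mild} then converge uniformly, and the stochastic integrals converge in probability (see \cite[Lemma~2.1]{DGT11}). Thus $a$ satisfies \eqref{mild}. Under \eqref{cancel} we have $\K_iv_i^n=0$, hence $\K_iv_i=0$ and $\eta=0$.
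\end{proof}

\section{Square-root coefficients}\label{sec:CLE}

Until the end of the proof of Theorem~\ref{th:CLE}, $\sigma$ and $a_0$ are as in that theorem and $a$ is a solution. For each $s\ge0$, \eqref{mild} gives
\begin{equation}\label{restart}
a_i(t)=P_{\kappa_i(t-s)}a_i(s)+v_i^{[s]}(t)+y_i^{[s]}(t),\qquad t\geq s.
\end{equation}
The last term solves the obstacle problem started at time $s$, whose datum is the sum of the other two terms. Since $a_i(s)\geq0$, Lemma~\ref{lem:obstacle} shows that, on any interval $[s,t]$,
\begin{equation}\label{restart2}
0\leq y_i^{[s]}\leq w\quad\text{for every smooth $w\geq|v_i^{[s]}|$ with $(\partial_t-\kappa_i\Delta)w\geq0$}.
\end{equation}
Let $\gamma\in(0,\frac12]$ be a H\"older exponent of $a_0$. Then $[v_i]_\gamma<\infty$ a.s. As $\K_i$ is $1$-Lipschitz and commutes with translations, $y_i$ is $\gamma$-H\"older in space. Taking $w$ constant in \eqref{restart2} gives the corresponding regularity in time. Hence $[a]_\gamma<\infty$ and $[\sigma(a)]_{\gamma/2}<\infty$ a.s., on every $Q_T$.

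\subsection{Uniqueness as long as the total rate is positive}

The proof of the next lemma follows the martingale method of \cite{Nov81}.

\begin{lemma}[Moving boundary]\label{lem:boundary}
Let $W$ be a real Wiener process, $K>0$ and $b>\frac12$. For $\delta>0$ and $r\in(0,1]$,
\[
\PP\big(W(u)<\delta+Ku^b\text{ for all }u\in[0,r]\big)\leq C(K,b)\,\delta\,r^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Let $\tau$ be the first zero of $Z(u)=\delta+Ku^b-W(u)$, and let $q(r)=\PP(\tau>r)$. By optional stopping,
\[
\E[Z(r)\mathbf 1_{\tau>r}]=\delta+K\,\E(\tau\wedge r)^b=\delta+Kb\int_0^ru^{b-1}q(u)\,du.
\]
On $\{\tau>r\}$ we have $Z(r)\geq W(r)^-:=\max(-W(r),0)$. Both $W(r)^-$ and $\mathbf 1_{\tau>r}$ are non-increasing functions of the increments of $W$. They are therefore positively correlated, by Harris' inequality for independent variables and discretization of time. So the left-hand side is at least $\sqrt{r/(2\pi)}\,q(r)$. We conclude by Gronwall's lemma for $\sqrt r\,q(r)$, the weight $u^{b-3/2}$ being integrable.
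\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CLE}, item 1]
Let $\tilde a$ be a second solution. Fix an integer $n\ge1$ and set
\[
\zeta_n=n\wedge\inf\Big\{t\ge0;\ \min_xR(a(t,x))\leq\frac1n\ \text{ or }\ \|a(t)\|_\infty\vee\|\tilde a(t)\|_\infty\geq n\Big\}.
\]
Let $D(t)=\|a(t)-\tilde a(t)\|_{L^2}^2$ and $\tau=\zeta_n\wedge\inf\{t;D(t)>0\}$. Since $\zeta_n\uparrow\zeta$, we have to show that $\tau=\zeta_n$ a.s. We write $\mu_i(t)=\min_xa_i(t,x)$, and $H$ denotes an a.s. finite random constant, which may change from line to line.

\paragraph{Step 1. Small values constrain the noise.} Let $b=\frac12+\frac\gamma8$. By \eqref{restart} and \eqref{restart2}, $a_i(t)\geq v_i^{[s]}(t)$. We apply \eqref{Npath} with $g=\sigma_i(a)$, $c=\sigma_i(a(t,x))$ and $\eps=\gamma/8$. The supremum in \eqref{Npath} is at most $H(t-s)^{\gamma/4}$, and the reaction term contributes at most $H(t-s)$. Therefore
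\begin{equation}\label{lower}
a_i(t,x)\geq\sigma_i^\alpha(a(t,x))\big(B_\alpha(t)-B_\alpha(s)\big)-H(t-s)^b
\end{equation}
for all $x$ and all $0\leq s\leq t\leq n$.

Suppose that $t<\zeta_n$ and $a_i(t,x)\leq\delta\leq1/(2n^2)$, with $i$ odd. At the point $(t,x)$ we then have $a_1a_3\leq n\delta\le1/(2n)$, and so $a_2a_4\geq1/(2n)$. The inequality \eqref{lower} gives
\[
\sqrt{\nu a_2a_4}\,\big(B_2(s)-B_2(t)\big)\leq\delta+\sqrt{\nu n\delta}\,|B_1(t)-B_1(s)|+H(t-s)^b.
\]
The middle term is at most $\nu n\delta+|B_1(t)-B_1(s)|^2\leq\nu n\delta+H(t-s)^b$, since $b<1$. The case of even $i$ is symmetric. With $W_i=B_2$ for odd $i$ and $W_i=-B_1$ for even $i$, we have found an a.s. finite $H_0$ such that, for $t<\zeta_n$ and $\delta\leq1/(2n^2)$,
\begin{equation}\label{constraint}
\mu_i(t)\leq\delta\quad\Longrightarrow\quad W_i(t-u)-W_i(t)\leq H_0(\delta+u^b)\ \text{ for all }u\in[0,t].
\end{equation}

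\paragraph{Step 2. Time spent near zero.} Let $\Omega_K=\{H_0\leq K\}$ and $r\in(0,1]$. By the strong Markov property and time reversal, $u\mapsto W_i(\tau+r-u)-W_i(\tau+r)$ is a Wiener process on $[0,r]$. Hence \eqref{constraint} and Lemma~\ref{lem:boundary} give
\[
\PP\big(\Omega_K,\ \tau+r<\zeta_n,\ \mu_i(\tau+r)\leq\delta\big)\leq C_{n,K}\,r^{-1/2}\min(\delta,1).
\]
This holds for all $\delta>0$, the case $\delta>1/(2n^2)$ being trivial. We integrate with respect to $(\delta+\lambda)^{-2}d\delta$, and then in $r$. With $\tau_h=(\tau+h)\wedge\zeta_n$, we get, for $0<h\leq1$ and $0<\lambda\leq\frac12$,
\begin{equation}\label{occupation}
\E\Big[\mathbf 1_{\Omega_K}\int_\tau^{\tau_h}\frac{dt}{\mu_i(t)+\lambda}\Big]\leq C_{n,K}\sqrt h\,\ln\frac1\lambda.
\end{equation}

\paragraph{Step 3. Energy inequality.} For distinct $u,w\geq0$ and $\lambda>0$,
\[
|\sqrt u-\sqrt w|^2\leq\frac{|u-w|^2}{\max(u,|u-w|)}\leq\frac{2|u-w|^2}{u+\lambda}+\lambda,
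\]
as one sees by comparing the maximum with $\lambda$. Before $\zeta_n$ we have $|\sigma(a)-\sigma(\tilde a)|^2\le C_n\sum_i|\sqrt{a_i}-\sqrt{\tilde a_i}|^2$. Moreover $(a_i-\tilde a_i)(\eta_i-\tilde\eta_i)\leq0$ and $D(\tau)=0$. Lemma~\ref{lem:Ito}, with $\Theta(s)=s^2$ and $\varphi=1$, thus gives on $[\tau,\tau_h]$
\[
D(t)\leq Y(t):=\int_\tau^t(V_\lambda D+C_n\lambda)\,dr+\mathcal M(t),\qquad V_\lambda=C_n\Big(1+\sum_i\frac1{\mu_i+\lambda}\Big),
\]
where $\mathcal M$ is a continuous martingale vanishing at $\tau$.

Let $A_\lambda(t)=\int_\tau^tV_\lambda\,dr$. Since $0\le D\leq Y$, the process $e^{-A_\lambda(t)}Y(t)+C_n\lambda(\tau+h-t)$ is a non-negative supermartingale on $[\tau,\tau_h]$, with initial value $C_n\lambda h$. By the maximal inequality,
\begin{equation}\label{maximal}
\PP\Big(\sup_{[\tau,\tau_h]}e^{-A_\lambda}D>\lambda^{1/2}\Big)\leq C_n\lambda^{1/2}.
\end{equation}

\paragraph{Step 4. Conclusion.} By \eqref{occupation}, the event $\Omega_K\cap\{A_\lambda(\tau_h)>\frac14\ln\frac1\lambda\}$ has probability at most $C_{n,K}\sqrt h$, whatever $\lambda\le\frac12$. With \eqref{maximal}, we deduce that
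\[
\PP\Big(\sup_{[\tau,\tau_h]}D>\lambda^{1/4}\Big)\leq C_n\lambda^{1/2}+C_{n,K}\sqrt h+\PP(\Omega_K^c).
\]
On $\{\tau<\zeta_n\}$, this supremum is positive for every $h>0$, by definition of $\tau$. Letting $\lambda\to0$, then $h\to0$, then $K\to\infty$, we obtain $\PP(\tau<\zeta_n)=0$.
\end{proof}

\subsection{Positivity of the total rate}

The rate $R(a)$ vanishes exactly when $a_i+a_j=0$ for some odd $i$ and some even $j$. We fix such a pair of indices and set $m=a_i+a_j$. Note that $R(a)\leq|a|\,m$.

\begin{lemma}[Order of vanishing]\label{lem:order}
Almost surely, the following holds. If $t>0$ and $m(t,x)=0$, then for every $\beta\in[0,2)$ there is a finite $C$ such that
\begin{equation}\label{order}
m(r,x')\leq C\big(|t-r|^{1/2}+|x-x'|\big)^\beta,\qquad(r,x')\in Q_t.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
We fix a path on which \eqref{Npath} holds for $g=\sigma_i(a)$ and $g=\sigma_j(a)$, for all rational $\eps\in(0,\frac12)$ and all integers $T$. Constants may depend on this path and on $(t,x)$. The bound \eqref{order} is true for $\beta=0$. It suffices to show that, if it is true for some $\beta<2$, then it is true for every exponent smaller than $1+\beta/2$.

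Let $0<h\leq t\wedge1$, $s=t-h$, $k\in\{i,j\}$ and $\omega=\frac12+\frac\beta4-\eps<1$. Since $|\sigma_k(a)|\leq C\sqrt m$, we have
\[
|P_{\kappa_k(r-u)}\sigma_k(a(u))(x')|\leq C(\sqrt h+|x-x'|)^{\beta/2},\qquad s\leq u\leq r\leq t.
\]
The reaction term is bounded, so \eqref{Npath} with $c=0$ gives
\begin{equation}\label{vsmall}
|v_k^{[s]}(r,x')|\leq Ch^\omega\big(1+|x-x'|^2/h\big),\qquad r\in[s,t].
\end{equation}
The function $\psi(x')=\sum_l\sin^2(\pi(x'_l-x_l))$ is smooth and comparable to $|x-x'|^2$. We may therefore use
\[
w(r,x')=Ch^\omega\Big(1+\frac{\psi(x')+\kappa_k\|\Delta\psi\|_\infty(r-s)}h\Big)
\]
in \eqref{restart2}. Since $a_k(t,x)=0$, we obtain from \eqref{restart} and \eqref{vsmall}
\begin{equation}\label{twobounds}
P_{\kappa_kh}a_k(s)(x)\leq Ch^\omega,\qquad a_k(r,x')\leq P_{\kappa_k(r-s)}a_k(s)(x')+Ch^\omega,
\end{equation}
for $r\in[s,t]$ and $|x-x'|^2\leq h$.

We link these two bounds by a Harnack inequality with a power, as in \cite{Wan97}. On $\R^d$, consider the Gaussian laws of covariance $2\kappa_kh\,\mathrm{Id}$ centred at $x'$ and at $x$. If $|x-x'|^2\le h$, the density of the first with respect to the second has moments of every order, bounded uniformly in $h$. For $r\in[t-h/2,t]$, \eqref{kernel} and H\"older's inequality thus give
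\[
P_{\kappa_k(r-s)}a_k(s)(x')\leq2^{d/2}P_{\kappa_kh}a_k(s)(x')\leq C_\eps\|a_k(s)\|_\infty^\eps\big(P_{\kappa_kh}a_k(s)(x)\big)^{1-\eps}.
\]
By \eqref{twobounds}, $m(r,x')\leq Ch^{\omega(1-\eps)}$ for such $(r,x')$. For $(r,x')$ close to $(t,x)$ we choose $h=2(|t-r|^{1/2}+|x-x'|)^2$; elsewhere we use that $m$ is bounded. This proves \eqref{order} with the exponent $2\omega(1-\eps)$, which tends to $1+\beta/2$ as $\eps\to0$.
\end{proof}

\begin{lemma}[A common subsolution]\label{lem:sub}
Assume \eqref{ratio} and let $q=1+d/2$. There are $\eps\in(0,1)$ and a positive $\phi\in C^2(\R^d)$, with Gaussian decay together with its first two derivatives, such that $\Psi(s,\xi)=s^{-q+\eps}\phi(\xi/\sqrt s)$ satisfies $\partial_s\Psi\leq\kappa\Delta\Psi$ for $\kappa\in\{\kappa_i,\kappa_j\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $L_\kappa=\kappa\Delta+\frac12\xi\cdot\nabla+q$. The required inequality is $L_\kappa\phi\geq\eps\phi$. For $k>0$, put $\varrho=|\xi|^2/(4k)$ and $\phi_k=(d/2-\varrho)e^{-\varrho}$. On functions of $\varrho$ we have $k\Delta=\varrho\,\partial_\varrho^2+\frac d2\partial_\varrho$ and $\frac12\xi\cdot\nabla=\varrho\,\partial_\varrho$. It follows that
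\[
L_k\phi_k=0,\qquad k\Delta\phi_k=-(\varrho-\varrho_-)(\varrho-\varrho_+)e^{-\varrho},\qquad\varrho_\pm:=q\pm\sqrt q.
\]
Observe that $0<\varrho_-<d/2<\varrho_+$ and $\varrho_+/\varrho_-=\Lambda_d$. By \eqref{ratio}, we can choose $k_0<k_1$ with $k_1/k_0=\Lambda_d$ and $\kappa_i,\kappa_j\in(k_0,k_1)$. Let $r_*^2=4k_1\varrho_-=4k_0\varrho_+$ and define
\[
\phi_*=\phi_{k_1}\ \text{ on }\{|\xi|\leq r_*\},\qquad\phi_*=-c_*\phi_{k_0}\ \text{ on }\{|\xi|>r_*\},
\]
where $c_*>0$ makes $\phi_*$ continuous. This function is positive.

On the sphere $|\xi|=r_*$, both pieces have zero Laplacian, so both satisfy $\frac12\xi\cdot\nabla\phi_*+q\phi_*=0$. Their first radial derivatives therefore agree, and then so do the second ones. Thus $\phi_*\in C^2$. For $\kappa\in\{\kappa_i,\kappa_j\}$,
\[
L_\kappa\phi_*=(\kappa-k_1)\Delta\phi_*>0\ \text{ if }|\xi|<r_*,\qquad L_\kappa\phi_*=(\kappa-k_0)\Delta\phi_*>0\ \text{ if }|\xi|>r_*,
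\]
and $L_\kappa\phi_*/\phi_*\to+\infty$ at infinity.

It remains to make the inequality strict on the sphere. Let $\phi^\sharp\geq0$ be smooth, compactly supported and equal to $(|\xi|^2-r_*^2)^2$ near the sphere. On the sphere, $L_\kappa\phi^\sharp=8\kappa r_*^2>0$. For small $\delta>0$, the function $\phi=\phi_*+\delta\phi^\sharp$ then satisfies $L_\kappa\phi>0$ everywhere. The quotient $L_\kappa\phi/\phi$ is continuous, positive and tends to $+\infty$, so it has a positive lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CLE}, item 2]
The reaction and the noise cancel in the equation for $m$. Hence, a.s., $\partial_tm\geq\Delta(\kappa_ia_i+\kappa_ja_j)$ in the weak sense. No stochastic integral is left, so the test function may depend on the path. Suppose that $m(t,x)=0$. Then $t>0$, because $R(a_0)>0$ implies $m(0)>0$. We test with the periodization of $\Psi(t+h-r,\cdot-x)$, $r\in[0,t]$. By Lemma~\ref{lem:sub},
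\[
\int_{\R^d}m(t,x+\xi)\Psi(h,\xi)\,d\xi\geq\int_{\R^d}m(0,x+\xi)\Psi(t+h,\xi)\,d\xi.
\]
The right-hand side has a positive limit as $h\to0$. By Lemma~\ref{lem:order}, the left-hand side is $O(h^{\beta/2-1+\eps})$ for every $\beta<2$, so it tends to zero. This is a contradiction. As the pair $(i,j)$ was arbitrary, $\zeta=+\infty$ a.s.

Item 1 now gives global pathwise uniqueness. For existence on the given basis we use the criterion of Gy\"ongy and Krylov \cite[Lemma~1.1]{GK96}: a sequence converges in probability if every pair of its subsequences has a joint limit point in law carried by the diagonal. Apply the compactness argument of Section~\ref{subsec:existence} jointly to two subsequences of $(a^n)$. The limit consists of two solutions driven by the same Wiener process, and these are equal. So $a^n$ converges in probability, and its limit satisfies \eqref{mild}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CLE}, item 3]
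Let $\bar a$ be the solution for $\sigma=0$, given by Theorem~\ref{th:global}. On $Q_T$ we have $f_k(\bar a)\geq-C\bar a_k$, whence $\bar a_k(t)\geq e^{-Ct}P_{\kappa_kt}a_{k0}$ for each $k$. It follows that $R(\bar a)>0$ on $Q_T$. Choose $\delta\in(0,1)$ such that $R>0$ at all points of $\R_+^4$ within distance $\delta$ of $\bar a(Q_T)$. Let $\tau$ be the first time at which $\|a(t)-\bar a(t)\|_\infty=\delta$. Then $\{\zeta\le T\}\subset\{\tau\le T\}$.

By \eqref{mild}, the Lipschitz property of $\K_k$ and Gronwall's lemma, $\|a-\bar a\|_{L^\infty(Q_{\tau\wedge T})}\leq C\sum_k[N_k]_{1/2}$. Here $N_k$ is the stochastic convolution of $\mathbf 1_{[0,\tau\wedge T]}\sigma_k(a)$, an integrand bounded by $C\sqrt\nu$. So \eqref{Nmoment} gives $\PP(\tau\leq T)\leq(C\sqrt{p\nu})^p$ for all $p\ge8(d+2)$. For small $\nu$ we take $p=1/(e^2C^2\nu)$. For the other values of $\nu$ the claim is trivial.
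\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Both examples are independent of $x$.

\paragraph{The tail.} Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. Take $d_W=1$ and $\sigma_i^1(a)=\sqrt{2\nu}\prod_ka_k^{1/4}\vartheta(a_k)$ for all $i$. This is smooth and satisfies \eqref{cancel} and $|\sigma_i|^2\leq\nu R$. Until they reach $\frac12$, the four components of the solution equal $e^{X(t)}$, where $X(t)=\sqrt{2\nu}B_1(t)-\nu t$. By the Cameron--Martin formula, $X$ stays within $\frac12$ of $t\mapsto t(1+\ln M)/T$ on $[0,T]$ with probability at least $c\exp(-C(\ln M)^2)$. On this event, $a_i(T)>M$.

\paragraph{Non-uniqueness.} The constant $a_0=(0,0,1,1)$ is a solution, since $f(a_0)=0$ and $\sigma(a_0)=0$. To find another one, let $a^n$ be a martingale solution with datum $(1/n,0,1,1)$, as constructed in Section~\ref{subsec:existence}. It does not depend on $x$, because its approximations do not, by uniqueness. Along this solution $a_1+a_2$ is non-decreasing, so $Z=(a_1^2+a_2^2)^{1/2}$ stays positive. In It\^o's formula for $Z$ the reflection terms vanish, and the drift is
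\[
\frac{a_1f_1(a)+a_2f_2(a)}Z+\frac\nu2R(a)\frac{(a_1+a_2)^2}{Z^3}.
\]
Let $\delta=\min(\frac12,\frac\nu{48})$ and $n>1/\delta$, and let $\tau$ be the first time at which $|a^n-a_0|=\delta$. Before $\tau$ we have $R(a)\geq(a_1+a_2)/2\geq Z/2$, so the drift is at least $\nu/4-6\delta\geq\nu/8$. As $Z\leq\delta$ there, we get $\E\tau\leq8\delta/\nu\leq1/6$. Hence
\[
\PP\Big(\sup_{t\leq1}|a^n(t)-a_0|\geq\delta\Big)\geq\frac56.
\]
By the compactness argument of Section~\ref{subsec:existence}, a subsequence converges in law to a solution with datum $a_0$. The event above is closed, so the limit satisfies the same bound. Its law therefore differs from that of the constant solution.
\end{proof}

\appendix

\section{Stochastic convolutions and reflected parabolic equations}\label{sec:app}

We fix $\kappa>0$ and $T>0$. The standard bounds on the derivatives of the heat kernel give
\begin{equation}\label{L1kernel}
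\|\hk_{\kappa u}(x-\cdot)-\hk_{\kappa u'}(x'-\cdot)\|_{L^1}\leq C\min\Big(1,\frac{|u-u'|^{1/2}+|x-x'|}{\sqrt{u\wedge u'}}\Big).
\end{equation}

\begin{lemma}[Stochastic convolution]\label{lem:conv}
Let $g=(g^\alpha)$ be predictable, with $\bar g=\sup_{Q_T}|g|<\infty$ a.s. Then $N(t)=\int_0^tP_{\kappa(t-r)}g^\alpha(r)\,dB_\alpha(r)$ has a version with $[N]_{1/2}<\infty$ a.s., and
\begin{equation}\label{Nmoment}
\E\,[N]_{1/2}^p\leq(C\sqrt p)^p\,\E\,\bar g^p,\qquad p\geq8(d+2),
\end{equation}
where $C=C(d,\kappa,T)$. Moreover, for each $\eps\in(0,\frac12)$ there is an a.s. finite $H$ such that
\begin{multline}\label{Npath}
\big|N^{[s]}(t,x)-c\cdot(B(t)-B(s))\big|\\
\leq H(t-s)^{\frac12-\eps}\sup_{r\in[s,t]}\big|P_{\kappa(t-r)}g(r)(x)-c\big|+H(t-s),
\end{multline}
simultaneously for all $0\leq s<t\leq T$, $x\in\T^d$ and $c\in\R^{d_W}$ with $|c|\leq\bar g$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
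By \eqref{L1kernel}, the increment of $N$ between two points at parabolic distance $\rho$ is the final value of a martingale with bracket at most $C\bar g^2\rho^{3/2}$. By the Burkholder--Davis--Gundy inequality, its $L^p(\Omega)$-norm is at most $C\sqrt p\,\rho^{3/4}\|\bar g\|_{L^p}$. Kolmogorov's chaining argument bounds $\|[N]_{1/2}\|_{L^p}$ by $C\sqrt p\,\|\bar g\|_{L^p}\sum_{k\ge0}2^{k(\frac12-\frac34+\frac{d+2}p)}$, which proves \eqref{Nmoment}.

For the almost sure statements we may assume, by localization, that $\bar g\leq G$ for a constant $G$. Let $I$ be the quantity inside the absolute value on the left of \eqref{Npath}. For fixed $(s,t,x,c)$ with $|c|\le G$, it is the final value of a martingale with bracket
\[
J=\int_s^t|P_{\kappa(t-r)}g(r)(x)-c|^2dr\leq4G^2T.
\]
We use the inequality $\PP(|I|\geq u,J\leq w)\leq2e^{-u^2/(2w)}$ on each of the $O(k)$ dyadic ranges of $(J+16^{-k})^{1/2}$. This gives, for $k\ge1$,
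\[
\PP\big(|I|\geq2^{\eps k}(J+16^{-k})^{1/2}\big)\leq Ck\exp(-4^{\eps k}/8).
\]
The set of parameters $(s,t,x,c)$ has a $2^{-8k}$-net with $O(2^{Ck})$ points. By the Borel--Cantelli lemma, a.s., for large $k$, we have $|I|<2^{\eps k}(J+16^{-k})^{1/2}$ on this net. Both $I$ and $\sqrt J$ are a.s. $\frac14$-H\"older functions of the parameters, by $[N]_{1/2}<\infty$ and \eqref{L1kernel}. Therefore $|I|\leq H2^{\eps k}(\sqrt J+4^{-k})$ for all parameters and all $k\ge1$, with $H$ a.s. finite. Choosing $2^{-k}$ comparable to $t-s$ gives \eqref{Npath}.
\end{proof}

\begin{lemma}[It\^o inequality]\label{lem:Ito}
Let $u$, $F$, $g$ be continuous adapted fields, and let $\eta$ be a random signed Radon measure. Assume that $du=(\kappa\Delta u+F)dt+g^\alpha dB_\alpha+d\eta$ in the weak sense of Definition~\ref{def:sol}. Let $\Theta$ be convex and $C^2$ on an interval containing the values of $u$, and let $\varphi\in C^{1,2}$ be deterministic and non-negative. Then a.s., for all $s\leq t$,
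\begin{multline*}
\dual{\Theta(u)}{\varphi}\Big|_s^t\leq\int_s^t\Big(\dual{\Theta(u)}{\partial_r\varphi+\kappa\Delta\varphi}+\dual{\Theta'(u)F+\tfrac12\Theta''(u)|g|^2}{\varphi}\Big)dr\\
+\int_s^t\dual{\Theta'(u)g^\alpha}{\varphi}dB_\alpha+\int_{[s,t]\times\T^d}\Theta'(u)\varphi\,d\eta.
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Ito}]
For each $x$, $P_\eps u(\cdot,x)$ is a continuous semimartingale. We apply It\^o's formula to $\Theta(P_\eps u)\varphi$, integrate in $x$, and discard the non-positive term $-\kappa\Theta''(P_\eps u)|\nabla P_\eps u|^2\varphi$. The contribution of the measure is $\int P_\eps[\Theta'(P_\eps u)\varphi]\,d\eta$. As $\eps\to0$, all the integrands converge uniformly, since $u$, $F$ and $g$ are continuous.
\end{proof}

\begin{lemma}[Obstacle problem]\label{lem:obstacle}
Let $v\in C(Q_T)$, with $v(0)\geq0$. There is a unique pair made of a function $y=:\K v\in C(Q_T)$ and a finite measure $\eta\geq0$ such that
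\[
y(0)=0,\qquad dy=\kappa\Delta y\,dt+d\eta,\qquad y+v\geq0,\qquad(y+v)\eta=0.
\]
On each $Q_t$, $t\le T$, the map $\K$ is $1$-Lipschitz for the uniform norm. Moreover, $0\leq\K v\leq w$ for every smooth $w\geq\max(0,-v)$ with $(\partial_t-\kappa\Delta)w\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:obstacle}]
Two solutions satisfy $(y-\tilde y)(\eta-\tilde\eta)\leq0$, so Lemma~\ref{lem:Ito} with $\Theta(s)=s^2$ gives uniqueness. For existence we penalize, as in \cite{NP92}. Let $(\partial_t-\kappa\Delta)y^n=\eta^n:=n(y^n+v)^-$ and $y^n(0)=0$, that is,
\[
y^n(t)=\int_0^tne^{-n(t-r)}P_{\kappa(t-r)}\max\big(y^n(r),-v(r)\big)\,dr.
\]
The right-hand side is an order-preserving contraction of $C(Q_T)$. By comparison, $0\leq y^n\leq y^{n+1}\leq w$, and $v\mapsto y^n$ is $1$-Lipschitz.

Suppose first that $v$ is smooth, and let $L=\|(\partial_t-\kappa\Delta)v\|_\infty$. Then $-v-L/n$ is a subsolution, so $y^n+v\ge-L/n$ and $\eta^n\leq L$. The monotone sequence $(y^n)$ is thus equicontinuous, and it converges uniformly to some $y\geq-v$. By density and the Lipschitz bound, the same is true for every $v$.

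The masses $\eta^n(Q_t)=\int_{\T^d}y^n(t)$ converge uniformly in $t$. A subsequence of $(\eta^n)$ therefore has a weak limit $\eta$, which charges no time slice. We pass to the limit in the equation and in the identity $(y^n+v)^+\eta^n=0$.
\end{proof}

\begin{lemma}[Lipschitz coefficients]\label{lem:Lip}
If $f$ and $\sigma$ are replaced by bounded Lipschitz functions on $\R_+^4$, then \eqref{SS} has a solution on any stochastic basis. If, in addition, $f_i\geq0$ and $\sigma_i=0$ on $\{a_i=0\}$ for each $i$, then $\eta=0$. Finally, consider two systems whose coefficients are Lipschitz and equal on $\{|a|\leq n\}$. Their solutions with the same $a_0$ and $B$ agree until their supremum reaches $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Lip}]
Fix $p\geq8(d+2)$ and $T_0\le1$. By Lemmas~\ref{lem:conv} and~\ref{lem:obstacle}, the map $a\mapsto(v_i+\K_iv_i)_i$ defined by \eqref{mild} is Lipschitz on the adapted elements of $L^p(\Omega;C(Q_{T_0};\R_+^4))$, with constant $C(T_0+T_0^{1/4})$. It is a contraction for a small $T_0$ independent of the initial datum, and we iterate in time.

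The last assertion follows from Lemma~\ref{lem:Ito}, applied to the square of the difference of the two solutions, and from Gronwall's lemma. The reflection terms have the right sign, since $(a_i-\tilde a_i)(\eta_i-\tilde\eta_i)\leq0$.

Under the additional hypothesis, we solve in the same way the system without reflection, with coefficients evaluated at $(a_1^+,\dots,a_4^+)$. Lemma~\ref{lem:Ito} with $\Theta(s)=(s^-)^3$ and $\varphi=1$ shows that its solution is non-negative. It therefore solves \eqref{SS} with $\eta=0$, and we conclude by uniqueness.
\end{proof}

\begin{thebibliography}{DFPV07}

\bibitem[AKT26]{AKT26}
A.~Agresti, M.~Kniely, and B.~Q. Tang.
\newblock Global classical solutions by transport noise for reaction-diffusion systems with entropy dissipation.
\newblock arXiv:2608.13332, 2026.

\bibitem[BDD26]{BDD26}
H.~Bouton, L.~Desvillettes, and H.~Dietert.
\newblock Simple proofs for the existence of smooth solutions to a reaction-diffusion system modeling reversible chemistry.
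\newblock arXiv:2605.23709, 2026.

\bibitem[CGV19]{CGV19}
M.~C. Caputo, T.~Goudon, and A.~F. Vasseur.
\newblock Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension.
\newblock {\em Anal. PDE}, 12(7):1773--1804, 2019.

\bibitem[DFPV07]{DFPV07}
L.~Desvillettes, K.~Fellner, M.~Pierre, and J.~Vovelle.
\newblock Global existence for quadratic systems of reaction-diffusion.
\newblock {\em Adv. Nonlinear Stud.}, 7(3):491--511, 2007.

\bibitem[DGT11]{DGT11}
A.~Debussche, N.~Glatt-Holtz, and R.~Temam.
\newblock Local martingale and pathwise solutions for an abstract fluids model.
\newblock {\em Phys. D}, 240:1123--1144, 2011.

\bibitem[FMT20]{FMT20}
K.~Fellner, J.~Morgan, and B.~Q. Tang.
\newblock Global classical solutions to quadratic systems with mass control in arbitrary dimensions.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37(2):281--307, 2020.

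\bibitem[Gil00]{Gil00}
D.~T. Gillespie.
\newblock The chemical Langevin equation.
\newblock {\em J. Chem. Phys.}, 113:297--306, 2000.

\bibitem[GK96]{GK96}
I.~Gy\"ongy and N.~Krylov.
\newblock Existence of strong solutions for It\^o's stochastic equations via approximations.
\newblock {\em Probab. Theory Related Fields}, 105:143--158, 1996.

\bibitem[GV10]{GV10}
T.~Goudon and A.~Vasseur.
\newblock Regularity analysis for systems of reaction-diffusion equations.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 43(1):117--142, 2010.

\bibitem[KPV91]{KPV91}
S.~Kamin, L.~A. Peletier, and J.~L. V\'azquez.
\newblock On the Barenblatt equation of elasto-plastic filtration.
\newblock {\em Indiana Univ. Math. J.}, 40:1333--1362, 1991.

\bibitem[Kun15]{Kun15}
M.~C. Kunze.
\newblock Stochastic reaction-diffusion systems with H\"older continuous multiplicative noise.
\newblock {\em Stoch. Anal. Appl.}, 33(2):331--355, 2015.

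\bibitem[LV24]{LV24}
M.~Leocata and J.~Vovelle.
\newblock Global solutions to quadratic systems of stochastic reaction-diffusion equations in space-dimension two.
\newblock arXiv:2404.05360, 2024.

\bibitem[LW19]{LW19}
S.~C. Leite and R.~J. Williams.
\newblock A constrained Langevin approximation for chemical reaction networks.
\newblock {\em Ann. Appl. Probab.}, 29:1541--1608, 2019.

\bibitem[MPS06]{MPS06}
L.~Mytnik, E.~Perkins, and A.~Sturm.
\newblock On pathwise uniqueness for stochastic heat equations with non-Lipschitz coefficients.
\newblock {\em Ann. Probab.}, 34:1910--1959, 2006.

\bibitem[MS26]{MS26}
D.~Milesis and M.~Salins.
\newblock Global in time solutions to stochastic reaction-diffusion systems with superlinear reactions satisfying a triangular control of mass.
\newblock arXiv:2604.06645, 2026.

\bibitem[Nov81]{Nov81}
A.~A. Novikov.
\newblock A martingale approach to first passage problems and a new condition for Wald's identity.
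\newblock In {\em Stochastic differential systems}, Lecture Notes in Control and Information Sci. 36, pages 146--156. Springer, 1981.

\bibitem[NP92]{NP92}
D.~Nualart and \'E.~Pardoux.
\newblock White noise driven quasilinear SPDEs with reflection.
\newblock {\em Probab. Theory Related Fields}, 93:77--89, 1992.

\bibitem[Sou18]{Sou18}
P.~Souplet.
\newblock Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth.
\newblock {\em J. Evol. Equ.}, 18(4):1713--1720, 2018.

\bibitem[Uch80]{Uch80}
K.~Uchiyama.
\newblock Brownian first exit from and sojourn over one sided moving boundary and application.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 54:75--116, 1980.

\bibitem[Wan97]{Wan97}
F.-Y. Wang.
\newblock Logarithmic Sobolev inequalities on noncompact Riemannian manifolds.
\newblock {\em Probab. Theory Related Fields}, 109:417--424, 1997.

\bibitem[XX26]{XX26}
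J.~Xiong and W.~Xu.
\newblock Strong well-posedness for cyclic catalytic reaction-diffusion SPDEs with mutation and immigration.
\newblock arXiv:2610.41400, 2026.

\bibitem[XZ09]{XZ09}
T.~Xu and T.~Zhang.
\newblock White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles.
\newblock {\em Stochastic Process. Appl.}, 119:3453--3470, 2009.

\end{thebibliography}

\end{document}
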